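# Weight spaces and monomial representations of polycyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every irreducible complex representation of a virtually polycyclic group is the direct sum of its weight spaces over one canonical orbit of germs of characters. It follows that such a representation has finite weight if and only if it is induced from a finite dimensional representation. This was known for nilpotent groups, where it was conjectured by Parshin, and for supersolvable groups. We classify the finite weight representations by maximal germs and irreducible representations of their stabilizers. As an application, we answer the question of Narayanan and Singla: for which polycyclic groups is "finite weight" equivalent to "monomial"?

**Table of Contents**

1. Introduction
2. Crossed products and finite vectors
3. Modules over quantum tori
4. Impervious modules
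5. Finite vectors in impervious modules
6. Weight decomposition
7. Representations of finite weight
8. Appendix: the lamplighter group

## 1. Introduction.

A complex representation $V$ of a group $G$, taken without topology, has *finite weight* if $0<\dim\mathrm{Hom}_H(\chi,V)<\infty$ for some character $\chi$ of some subgroup $H$. It is *monomial* if it has the form $\mathrm{Ind}_H^G\chi=\mathbb CG\otimes_{\mathbb CH}\chi$. Following Brown's work on unitary representations [Bro], Parshin [P, §5.4] conjectured that these conditions are equivalent for irreducible representations of finitely generated nilpotent groups. Beloshapka and Gorchinskiy [BG] proved this. Narayanan and Singla extended the result to supersolvable groups [NS2], and asked for a characterization of the infinite polycyclic groups for which it holds [NS1, §1].

We prove that, for **every** virtually polycyclic group, an irreducible representation has finite weight if and only if it is induced from a finite dimensional one. This turns the question into one about finite groups. For instance, the equivalence holds for $G$ and all its subgroups if and only if every finite section of $G$ is an M-group. The nilpotent proof relies on the fact that an induced representation with only scalar endomorphisms is irreducible. That fact already fails for $\mathbb Z^2\rtimes\mathbb Z$, and our method is different.

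In §§2–4 we study modules over quantum tori with an action of automorphisms. The tools come from Bergman [Be], Bieri–Strebel [BS], Brookes–Groves [BrG] and Roseblade [R]. Related control theorems are due to Brookes [Br] and Brookes–Brown [BB]; we prove the statements that we need.

In §5 we prove the main technical result, on finite vectors in modules that are not induced. In §6 we deduce that every irreducible representation decomposes into weight spaces, although the subgroups involved need not be normal, or even subnormal.

In §7 we prove the finite weight theorem and classify these representations by conjugacy classes of pairs $(\lambda,\rho)$. Here $\lambda$ is a maximal germ of a character and $\rho$ is an irreducible representation of its stabilizer. For nilpotent groups, irreducibility and isomorphism criteria were given in [BG], and explicit parameter spaces in [P] and [B]. The Appendix shows that the theorem fails for finitely generated metabelian groups.

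## 2. Crossed products and finite vectors.

Throughout, $G$ is virtually polycyclic and $h(G)$ is its Hirsch length. We write $H\preceq H'$ if $H\cap H'$ has finite index in $H$. A subgroup is *orbital* if its normalizer has finite index. "Power" means positive power. We use the following standard facts, see [S]; the last three are due to Malcev.

**(G1)** Subgroups of $G$ are finitely generated. Those of infinite index have smaller Hirsch length. If $G$ is a torsion group, it is finite.

**(G2)** $G$ has a torsion-free nilpotent-by-abelian subgroup of finite index.

**(G3)** If $H_0$ has finite index in $H\subset G$, then $G'\cap H\subset H_0$ for some normal subgroup $G'$ of finite index in $G$.

**(G4)** A finite dimensional complex representation of $G$ is triangular on a subgroup of finite index.

Let $D$ be a division ring and let $DG=\bigoplus_{x\in G}D\bar x$ be a crossed product. Our interest is in $\mathbb CG$, but the induction will change $D$. Dimensions are taken over $D$. For a subspace $Y$ of a module we put $xY=\bar xY$. A module is *induced* from a subgroup $S$ if it equals $\bigoplus_{x\in G/S}xY$ for some $DS$-submodule $Y$.

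The ring $DG$ is Noetherian. If $A$ is a free abelian subgroup, $DA$ is a domain with a division ring of fractions $Q_A$. The *rank* of a $DA$-module $X$ is $\dim_{Q_A}Q_A\otimes X$. If $A$ is normal, $Q_A\otimes_{DA}DG$ is a crossed product of $Q_A$ by $G/A$. See [Pa].

We use Clifford's theorem in the following form. Let $V$ be simple and $K$ normal. If $V$ has a simple $DK$-submodule, then $V$ is a direct sum of conjugates of it, and is induced from the stabilizer of an isotypic component. If $K$ has finite index, such a submodule exists and the sum is finite.

**Definition.** For a subgroup $H$ and a module $X$, put
$$F_H(X)=\{w\in X\mid \dim DH\cdot w<\infty\},\qquad F_g=F_{\langle g\rangle}.$$
We call $X$ *locally finite* over $H$ if $F_H(X)=X$.

The space $F_H$ depends only on the commensurability class of $H$, and $xF_H=F_{xHx^{-1}}$. If $H'$ normalizes $H$, then
$$F_H\cap F_{H'}=F_{HH'}.\tag{2.1}$$
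Indeed, for $w$ in the left side, $DH'w$ is a finite dimensional subspace of $F_H$.

## 3. Modules over quantum tori.

Let $\Lambda\ne1$ be a free abelian group of finite rank, and $\Lambda^*=\mathrm{Hom}(\Lambda,\mathbb R)$. For $0\neq\xi\in\Lambda^*$, call $f\in D\Lambda$ *$\xi$-monic* if $\xi$ attains its maximum on $\mathrm{supp}\,f$ at exactly one point. Such elements are closed under products. An element of a module is *$\xi$-torsion* if a $\xi$-monic element kills it. Put
$$\Delta(X)=\{\xi\ne0\mid \text{some element of $X$ is not $\xi$-torsion}\}.$$
Let $Z(X)$ be the smallest finite union of rational subspaces containing $\Delta(X)\cup\{0\}$. It exists because such unions satisfy the descending chain condition. Write $Z(w)=Z(D\Lambda w)$.

**Lemma 3.1** (cf. [BS], [BrG]).

(i) *The $\xi$-torsion elements form a submodule. Hence $\Delta(X)=\Delta(X')\cup\Delta(X/X')$ for every submodule $X'$.*

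(ii) *If $X$ is finitely generated and torsion, then $Z(X)\ne\Lambda^*$.*

(iii) *If $Z(X)=0$, then $X$ is locally finite over $\Lambda$.*

(iv) *If $X$ is finitely generated over $DB$ for a subgroup $B\subset\Lambda$, then $\Delta(X)\cap B^\perp=\emptyset$.*

*Proof.* (i) A $\xi$-torsion element $w$ satisfies $w=fw$ with $\xi<0$ on $\mathrm{supp}\,f$. Choose a rational polyhedral cone in $\{\xi\le0\}$ whose interior contains $\mathrm{supp}\,f$, and let $P$ be its monoid of lattice points. This monoid is finitely generated, so $DP$ is Noetherian. For $y\in\Lambda$ and large $n$ we have $\bar yf^n\in DP$. Thus $D\Lambda w=DPw$.

Choose $y$ with $y^{-1}\in P$ and $\xi(y)>0$. For $w'\in D\Lambda w$ the ascending chain $DP\bar y^nw'$ stabilizes. So $w'$ is killed by a $\xi$-monic element $\bar y^{n+1}-p\bar y^n$, with $p\in DP$. Closure under sums and extensions follows by multiplying $\xi$-monic elements.

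(ii) A non-zero $f$ is $\xi$-monic for all $\xi$ outside finitely many rational hyperplanes.

(iii) Fix $w\in X$ and a Euclidean norm integral on $\Lambda$. By compactness there are $\varepsilon>0$ and finitely many relations $w=fw$ such that each unit vector $\xi$ is $\le-\varepsilon$ on the support of one of the $f$. Let $c$ bound the norms of the points of these supports. Given $x\in\Lambda$, take $\xi$ in the direction of $x$. Then $\bar xw$ is a combination of vectors $\overline{xy}\,w$ with $|xy|^2\le|x|^2-2\varepsilon|x|+c^2$. This is less than $|x|^2$ for large $x$. By induction, finitely many $\bar xw$ span $D\Lambda w$.

(iv) Given $0\ne\xi\in B^\perp$, choose $y$ with $\xi(y)>0$. For $w\in X$ and large $n$ we have $\bar y^nw\in\sum_{0\le i<n}DB\bar y^iw$. This is a $\xi$-monic relation. □

The next lemma is an analogue of the Hartogs extension theorem.

**Lemma 3.2.** *Let $\mathrm{rk}\,\Lambda\ge2$. Then $Q_\Lambda/D\Lambda$ has no non-zero $\Lambda$-finite vectors.*

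*Proof.* Embed $Q_\Lambda$ in the ring of Malcev–Neumann series for some order on $\Lambda$. Let $q$ represent a finite vector. For each basis element $b\in\Lambda$ we have $q=f^{-1}p$, with $0\ne f\in D\langle b\rangle$ and $p\in D\Lambda$. So the support of $q$ lies in finitely many cosets of $\langle b\rangle$. Using two different basis elements, we see that the support is finite. □

Let a group act on $\Lambda$. We call $\Lambda$ a *plinth* if $\Lambda\otimes\mathbb Q$ is irreducible for every subgroup of finite index. An orbital sublattice of minimal positive rank is a plinth for its stabilizer. Passing to a subgroup which fixes each component, one obtains Bergman's observation:

**(3.3)** *If $\Lambda$ is a plinth, a finite union of proper rational subspaces of $\Lambda^*$ having a finite orbit equals $\{0\}$.*

**Proposition 3.4.** *Let $B\subset\Lambda$ be normal free abelian subgroups of $G$, where $B$ is a plinth of rank at least $2$. Let $U\ne0$ be a module over $Q_B\otimes_{DB}D\Lambda$, of finite dimension over $Q_B$, whose isomorphism class has a finite $G$-orbit. Then $U$ has a non-zero $D\Lambda$-submodule which is finitely generated over $DB$.*

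*Proof.* Consider pairs $X_0\subset X\subset U$, where $X$ is a finitely generated $D\Lambda$-module and $X_0$ is a finitely generated $DB$-module spanning $U$. To such a pair attach $Z(X/X_0)\subset B^*$, computed over $DB$.

Some pair has $Z(X/X_0)\neq B^*$. Indeed, take $X=D\Lambda X_0$ and a finite symmetric generating set $\{y_j\}$ of $\Lambda$. The modules $(X_0+y_jX_0)/X_0$ are finitely generated and torsion. Suppose they are all $\xi$-torsion. Conjugation by $\bar y$, for $y\in\Lambda$, preserves supports in $DB$, so $yy_jX_0$ is $\xi$-torsion modulo $yX_0$. By induction on word length, $X/X_0$ is $\xi$-torsion. Now apply Lemma 3.1(ii).

Given two pairs, form the pair
$$(X_0+X_0')\cap X\cap X'\ \subset\ X\cap X'.$$
Its quotient is a subquotient of both $X/X_0$ and $X'/X_0'$. Hence there is a least set among the $Z(X/X_0)$. It depends only on the isomorphism class of $U$, so it is $\{0\}$ by (3.3).

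For a pair attaining it, $X/X_0$ is locally finite over $B$. Choose a basis of $U$ in which $X_0\subset(DB)^r$. Lemma 3.2 gives $X\subset(DB)^r$. □

**Proposition 3.5.** *Let $X$ be a module over a crossed product $D(A\rtimes\langle g\rangle)$, where $A$ is free abelian of finite rank and no eigenvalue of $g$ on $A$ is a root of unity. If $X$ is torsion-free over $DA$, then the sum $\sum_{a\in A}aF_g(X)$ is direct.*

*Proof.* We must show that $DA\otimes_DW\to X$ is injective for each finite dimensional $g$-stable subspace $W$.

Replacing $g$ by a power, choose a plinth $A_1\subset A$ with $A/A_1$ torsion-free. If the result holds for $A_1$, then $Q_{A_1}\otimes W$ embeds in $Q_{A_1}\otimes X$. Induction on the rank, applied to this module and to $A/A_1$, finishes the proof. So assume that $A$ is a plinth. Its rank is at least $2$. We use induction on $\dim W$.

Suppose first that $W$ has a proper non-zero $g$-stable subspace $W'$. Then $DA\cdot W'\cong DA\otimes W'$. The torsion submodule of $X''=DA\cdot W/DA\cdot W'$ is finitely generated and $g$-stable. It is locally finite by Lemma 3.1 and (3.3). Its preimage in $X$ embeds in $Q_A\otimes W'$, so Lemma 3.2 shows that $X''$ is torsion-free. Moreover $W\cap DA\cdot W'=W'$, because $\{1\}$ is the only finite $g$-orbit in $A$. The induction hypothesis for $W/W'\subset X''$ gives the result.

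Now let $W$ be simple over $D\langle g\rangle$. Let $N$ be the kernel of $DA\otimes W\to X$, and $s$ its rank. For $0\ne\xi\in A^*$, let $W_\xi$ be the space of those $w$ for which $N$ contains an element
$$1\otimes w+\sum\nolimits_{\xi(a)<0}\bar a\otimes w_a .$$
Such elements with independent $w$'s are independent over $DA$, so $\dim W_\xi\le s$. Also $gW_\xi=W_{g\xi}$, and $W_\xi\subset W_\eta$ for $\eta$ near $\xi$.

We claim that $\dim W_\xi=s$ outside finitely many rational hyperplanes. Fix a basis of $W$, so that $Q_AN\subset Q_A^k$. Consider the sets $I$ of $s$ coordinates for which $Q_AN\to Q_A^I$ is bijective. Let $u_{I,i}$, $i\in I$, be the preimages of the standard basis vectors. Choose a non-zero multiple $n_{I,i}\in N$ of each of them. Let $\xi$ be injective on the supports of all the $n_{I,i}$.

The function $\deg f=\max\xi(\mathrm{supp}\,f)$ extends to $Q_A$ as the negative of a valuation. Perform Gaussian elimination in $Q_AN$, always pivoting at an entry of largest degree. This gives a set $I$ for which all entries of the $u_{I,i}$ have degree $\le0$. The leading coefficient of $n_{I,i}$ then has non-zero $i$-th coordinate and zero coordinates in $I\setminus\{i\}$. These coefficients give $s$ independent vectors of $W_\xi$, proving the claim.

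The set where $\dim W_\xi<s$ is $g$-stable, hence empty by (3.3). So $W_\xi$ is locally constant on the connected space $A^*\setminus0$. It is therefore a $g$-stable subspace, and $s=0$ or $s=\dim W$. In the second case $W$ would consist of torsion elements. Thus $N=0$. □

## 4. Impervious modules.

The following definition adapts the terminology of [BB].

**Definition 4.1.** A simple $DG$-module $V$ is *impervious* if, for every subgroup $G'$ of finite index, $V$ contains no non-zero $DG'$-submodule induced from a subgroup of infinite index.

Simple $DG'$-submodules of an impervious module are again impervious.

**Lemma 4.2.** *Let $V$ be impervious.*

(i) *If $K$ is normal and $F_K(V)\ne0$, then $V$ is a direct sum of finite dimensional simple $DK$-modules of finitely many types.*

(ii) *Let $\Lambda\neq1$ be normal and free abelian. There are a normal subgroup $G'\supset\Lambda$ of finite index and a simple $DG'$-submodule $V'$ such that $Z(w)$ is the same set $Z$ for all non-zero $w\in V'$, and $G'$ fixes each component of $Z$.*

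(iii) *Over a normal plinth, $V$ is either torsion-free or locally finite.*

*Proof.* Part (i) follows from Clifford's theorem.

(ii) Choose $Z$ minimal among the sets $Z(w)$, $w\ne0$, and put $V_Z=\{w\mid Z(w)\subset Z\}$. Then $xV_Z=V_{xZ}$. We claim that the sum of these submodules, over the distinct conjugates of $Z$, is direct.

Suppose that $V_{Z_0}$ meets $V_{Z_1}+\dots+V_{Z_j}$ non-trivially, with $j$ minimal. The intersection embeds in a quotient of $V_{Z_j}$. Thus $Z_0\subset Z_j$, and $Z_0=Z_j$ by minimality. This proves the claim. So $V$ is induced from the stabilizer of $Z$, which therefore has finite index. Take $G'$ fixing the components of $Z$, and $V'\subset V_Z$.

(iii) If $V$ is not torsion-free, it is torsion. Then the set $Z$ of (ii) is proper, so it is $\{0\}$ by (3.3). Apply Lemma 3.1(iii) and part (i). □

Let $A$ be a normal plinth. In two cases we attach to an impervious $V$ a module $V^\flat$ over a crossed product of a division ring $E$ by $G/A$.

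* If $V$ is torsion-free over $DA$, put $E=Q_A$ and $V^\flat=Q_A\otimes V$. The $E$-subspaces of $V^\flat$ correspond to the $DA$-submodules of $V$ with torsion-free quotient.
* If $V$ is a sum of copies of one finite dimensional simple $DA$-module $W$, put $E=\mathrm{End}_{DA}(W)^{op}$ and $V^\flat=\mathrm{Hom}_{DA}(W,V)$. The crossed product is $\mathrm{End}_{DG}(DG\otimes_{DA}W)^{op}$, cf. [Da]. The $E$-subspaces of $V^\flat$ correspond to the $DA$-submodules of $V$, and dimension corresponds to length.

Both correspondences commute with $G$ and preserve independence of families of subspaces. Hence:

**(4.3)** *The module $V^\flat$ is simple and impervious.*

**Proposition 4.4.** *Let $A\subset\Lambda$ be normal free abelian subgroups such that $A$ and $\Lambda/A$ are plinths of rank at least $2$. Let $V$ be impervious and torsion over $D\Lambda$. Then $F_B(V)\ne0$ for some orbital subgroup $B\subset\Lambda$ which is a plinth for its normalizer.*

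*Proof.* Replace $G,V$ by the $G',V'$ of Lemma 4.2(ii). The set $Z$ is proper. If $Z=0$, take $B=A$. Otherwise $Z$ has a component $B^\perp$, where $B$ is normal, $1\ne B\ne\Lambda$, and $\Lambda/B$ is torsion-free. By the Jordan–Hölder theorem, $B$ and $\Lambda/B$ are plinths of rank at least $2$.

Suppose $F_B(V)=0$. Then $V$ is torsion-free over $DB$. The impervious module $V^\flat=Q_B\otimes V$ is torsion over the plinth $\Lambda/B$, hence locally finite over it. By Lemma 4.2(i), it contains a module $U$ satisfying the hypotheses of Proposition 3.4. So there is a non-zero $w\in V$ with $D\Lambda w$ finitely generated over $DB$.

By Lemma 3.1(iv), $\Delta(D\Lambda w)$ misses $B^\perp$. It therefore lies in the union of the other components of $Z$. This contradicts $Z(w)=Z$. □

## 5. Finite vectors in impervious modules.

The main technical result is the following.

**Theorem 5.1.** *Let $V$ be an impervious $DG$-module, and let $g\in G$ satisfy $F_g(V)\ne0$. Then $F_L(V)\ne0$ for some orbital subgroup $L$ containing a power of $g$.*

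We first derive a consequence, which also enters the induction.

**Corollary 5.2.** *An impervious $V$ is a direct sum of simple modules $V_1,\dots,V_m$ over a normal subgroup $G'$ of finite index, and there are normal subgroups $L_i$ of $G'$, of equal Hirsch length, such that*
$$F_H(V)=\bigoplus\nolimits_{i:\ H\preceq L_i}V_i\qquad\text{for every subgroup }H.$$

*Proof.* Choose an orbital subgroup $L$ with $F_L(V)\ne0$ and with $h(L)$ maximal. We may assume that $L$ is normal in a normal subgroup $G'$ of finite index. Let $V'\subset F_L(V)$ be a simple $DG'$-module.

Suppose $V'\cap F_H(V)\ne0$, and let $x\in H\cap G'$. Theorem 5.1 gives an orbital $L_x\subset G'$ containing a power of $x$, with $F_{L_x}(V')\ne0$. By (2.1), the orbital subgroup $LL_x$ has a non-zero finite vector. So $L$ has finite index in $LL_x$, and $x$ has a power in $L$. By (G1), $H\preceq L$. Finally, $V$ is a direct sum of conjugates of $V'$. □

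In particular, each $g$-finite vector is finite under an orbital subgroup containing a power of $g$: intersect those $L_i$ for which $\langle g\rangle\preceq L_i$.

**Proof of Theorem 5.1.** We use induction on $h(G)$, for all $D$ at once. Suppose that $(G,V,g)$ is a counterexample. Then $g$ has infinite order. Fix $0\ne v\in F_g(V)$.

By *shrinking* we mean the following operation. Replace $G$ by a normal subgroup $G'$ of finite index, and $g$ by a power lying in $G'$. Replace $V$ by a simple summand of $DG'v$, and $v$ by its component in that summand, which is non-zero. Intersect all subgroups under consideration with $G'$. The result is again a counterexample.

**Step 1.** *Let $A$ be a normal plinth. Then $V$ is torsion-free over $DA$. After shrinking, there is a normal subgroup $K$, containing $A$ and $g$, such that*
$$DK\cdot w\ \text{ has finite rank over }DA\text{ for every }w\in V.\tag{5.3}$$

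Suppose $V$ is not torsion-free. By Lemma 4.2 we may shrink so that $V$ is locally finite and isotypic over $A$. The $DA$-module generated by $D\langle g\rangle v$ has finite length, so $V^\flat$ has a non-zero $g$-finite vector. By induction there is an orbital $L\supset A$, containing a power of $g$, which stabilizes a non-zero finite dimensional subspace of $V^\flat$. The corresponding submodule of $V$ is finite dimensional and $L$-stable. This is a contradiction.

So $V$ is torsion-free, and $v$ is $g$-finite in $V^\flat=Q_A\otimes V$. By Corollary 5.2 for $G/A$, it is finite over $Q_A$ under an orbital subgroup $K\supset A$ containing a power of $g$. Shrink so that $K$ is normal. Since the new $V$ lies in the module generated by $v$, we obtain (5.3). This property survives further shrinking.

**Step 2.** By (G2), shrink so that $G$ is torsion-free and has a normal nilpotent subgroup $N$ with $G/N$ abelian. Let $\mathfrak n$ be the rational Malcev Lie algebra of $N$. Replacing $g$ by a power, assume that $1$ is the only root of unity which can be an eigenvalue of $g$ on $\mathfrak n$.

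Write $\mathfrak n=\mathfrak n_0\oplus\mathfrak n_+$, where $\mathfrak n_0$ is the generalized $1$-eigenspace and $\mathfrak n_+$ is its $g$-stable complement. Then $\mathfrak n_0$ is a subalgebra and $[\mathfrak n_0,\mathfrak n_+]\subset\mathfrak n_+$. So the subalgebra $\mathfrak m$ generated by $\mathfrak n_+$ is an ideal. It is the least $g$-stable ideal modulo which $g$ is unipotent.

This description does not change if $g$ is replaced by an element of $gN$. All conjugates of $g$ lie in $gN$, so $\mathfrak m$ is $G$-stable. Put $M=N\cap\exp\mathfrak m$. Shrinking does not change $\mathfrak n$ or $\mathfrak m$.

**Step 3.** *We have $\mathfrak m\ne0$.*

Otherwise $g$ lies in the normal nilpotent subgroup $P=N\langle g\rangle$. Shrink so that the centre of $P$ contains a normal plinth $A$, and apply Step 1. Intersecting $K$ with $P$, we may assume that $K$ is nilpotent and centralizes $A$. Then $F_H(V)$ is a $DA$-submodule for every $H\subset K$.

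Put $X=Q_A\cdot F_g(V)\subset V^\flat$. We claim that the stabilizer of $X$ has finite index in $G$.

Every $g$-finite vector of the $DG$-module $V^\flat$ has a non-zero $DA$-multiple in $F_g(V)$. So $X$ is the $Q_A$-span of all such vectors. In particular, $X$ is preserved by every $Q_A$-linear endomorphism commuting with a power of $\bar g$.

Every subgroup $H$ between $A$ and $K$ is subnormal in $K$. By (5.3), Lemma 4.2(i) and repeated use of Clifford's theorem, $V^\flat$ is semisimple over $H$, with finitely many isotypic components. Choose a chain
$$A\langle g\rangle=K_0\triangleleft K_1\triangleleft\dots\triangleleft K_s=K\triangleleft K_{s+1}=G.$$
The group $K_0$ stabilizes $X$. Suppose that a subgroup of finite index in $K_i$ does, where $i\le s$. We can choose such a subgroup $H$ containing $A$ and normal in $K_{i+1}$. Then $X$ is an $H$-submodule preserved by all $H$-endomorphisms, so it is a sum of isotypic components. Since $K_{i+1}$ permutes these components, a subgroup of finite index in $K_{i+1}$ stabilizes $X$. The claim follows.

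Since $v\in X$, we may shrink, keeping $A$, so that $V\subset X$. Call $H\subset K$ *good* if $V/F_H(V)$ is torsion over $DA$. All conjugates of $\langle g\rangle$ are now good. Let $L\ni g$ be maximal among the good subgroups generated by conjugates of $g$.

Suppose some conjugate of $g$ lies outside $L$. Choose a chain $L=L_0\triangleleft L_1\triangleleft\dots\triangleleft K$, and let $L_i$ be the first term containing a conjugate $g'\notin L$. The conjugates of $g$ lying in $L_{i-1}$ generate $L$. Hence $g'$ normalizes $L$. By (2.1), $L\langle g'\rangle$ is good, contrary to maximality.

Thus $L$ is normal in $G$. Since $V$ is torsion-free over $DA$, we have $F_L(V)\ne0$. So $(G,V,g)$ is not a counterexample, and Step 3 is proved.

If $K$ is normal and contains $g$, then $g$ acts trivially on $N/(N\cap K)$. Therefore $M\preceq K$. Step 1 now gives, after shrinking:

**(5.4)** *For a given normal plinth $A\subset M$, every $DM\cdot w$ has finite rank over $DA$.*

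**Step 4.** *The group $M$ is abelian.*

Otherwise, after shrinking, there is a normal plinth $A$ which is central in $M$, satisfies (5.4), and contains an element $a\ne1$ of $[M,M]$. Choose a surjection $\xi:A\to\mathbb Z$ with $\xi(a)\neq0$. It defines a discrete valuation of $Q_A$, invariant under conjugation by $\bar x$ for $x\in M$. Let $\mathcal O$ be the valuation ring.

The space $U=Q_A\cdot DMv$ is non-zero and finite dimensional over $Q_A$. The group $M$ acts on the set of $\mathcal O$-lattices in $U$ and preserves the relative index
$$[\mathcal L:\mathcal L']=\mathrm{length}\,\mathcal L/(\mathcal L\cap\mathcal L')-\mathrm{length}\,\mathcal L'/(\mathcal L\cap\mathcal L').$$
Hence $\delta(x)=[\mathcal L:x\mathcal L]$ is a homomorphism $M\to\mathbb Z$. But $\delta(a)=\pm\,\xi(a)\dim U\ne0$, although $a\in[M,M]$. This proves Step 4.

It follows that $\mathfrak m=\mathfrak n_+$. So no eigenvalue of $g$ on $M$ is a root of unity.

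**Step 5.** *The group $M$ is a plinth.*

Otherwise, after shrinking, there are normal subgroups $A\subset\Lambda\subset M$ such that $A$ and $\Lambda/A$ are plinths and (5.4) holds. Both plinths have rank at least $2$, by the condition on eigenvalues. Since $D\Lambda$ has infinite rank over $DA$, the module $V$ is torsion over $D\Lambda$.

Take $B$ as in Proposition 4.4, and a normal subgroup $G'$ of finite index normalizing $B$. Every simple $DG'$-submodule of $V$ is locally finite over a conjugate of $B\cap G'$. After shrinking to $G'$, this contradicts Step 1.

**Step 6.** Put $A=M$, and take $K$ as in Step 1. The ideal $\mathfrak m$ meets the centre of $\mathfrak n$ and is irreducible, so it is central. Hence $\mathfrak n_0$ is an ideal. It is the generalized $1$-eigenspace of every element of $gN$, so it is $G$-stable. Put
$$N_0=N\cap\exp\mathfrak n_0,\qquad C=\{x\in G\mid xgx^{-1}\in gN_0\}.$$

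The group $N/N_0$ is free abelian and contains $A$ with finite index. Since $(g-1)A$ also has finite index in it, the coset $gN/N_0$ is a finite union of $A$-conjugacy classes. Thus $AC$ has finite index in $G$. Also $A\cap C=1$, since $g$ fixes no element of $A\setminus1$.

The subgroup $P=K\cap N_0\langle g\rangle$ is nilpotent and normal in $C$. Choose a chain $\langle g\rangle=P_0\triangleleft\dots\triangleleft P_t=P$, and put $F=F_g(V)$. By Proposition 3.5, the sum $\sum_{a\in A}aF$ is direct.

We claim that $F=F_{P_i}(V)$ for all $i$. If this holds for $i$, then $F$ is $P_{i+1}$-stable. For $w\in F$, a $D$-basis of $DP_{i+1}w\subset F$ is independent over $DA$. It is finite by (5.3). So the claim holds for $i+1$.

In particular, $F=F_P(V)$ is $C$-stable. Therefore $\bigoplus_{a\in A}aF$ is a non-zero $D(AC)$-submodule induced from $C$. This is impossible, since $V$ is impervious. □

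## 6. Weight decomposition.

Say that a module $X$ is *$n$-split* if, for every subgroup $H$,
$$F_H(X)=\bigoplus\nolimits_{\alpha\succeq H,\ h(\alpha)=n}F_\alpha(X),$$
where $\alpha$ runs over commensurability classes of subgroups. Taking $H=1$ gives a decomposition of $X$ itself.

This property is unchanged by conjugation and by restriction to a subgroup of finite index. A direct sum has it if and only if each summand does.

It is also preserved by induction. Indeed, a finite dimensional $H$-stable subspace of $\bigoplus_{x\in G/S}xY$ is supported on a finite $H$-stable set of cosets. Hence
$$F_H\Big(\bigoplus xY\Big)=\bigoplus\nolimits_{x:\ H\preceq xSx^{-1}}F_{H\cap xSx^{-1}}(xY).$$
Apply this formula to $H$ and to each $\alpha$.

**Theorem 6.1.** *Every simple $DG$-module $V$ is $n$-split for some $n$.*

*Proof.* For impervious $V$ this is Corollary 5.2. Otherwise $V$ contains $\mathrm{Ind}_S^{G'}Y\neq0$, where $G'$ has finite index and $S$ has infinite index. Passing to the normal core, assume that $G'$ is normal. Then $V$ is semisimple of finite length over $G'$. So $Y$ has finite length, and we may take it simple.

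By induction on the Hirsch length, $Y$ is $n$-split for some $n$. Hence so is a simple $DG'$-summand of $V$, and so are all its conjugates. □

From now on we consider the group algebra $\mathbb CG$.

**Definition 6.2.** A *weight* of $G$ is a class of pairs $(H,\chi)$, where $\chi:H\to\mathbb C^*$ is a character of a subgroup. Two pairs are equivalent if their characters agree on a subgroup of finite index in both groups. The *rank* of the weight is $h(H)$.

We write $\mu\le\lambda$ if a representative of $\mu$ is a restriction of a representative of $\lambda$. Let $G_\lambda$ be the stabilizer of $\lambda$ under conjugation. The *weight space* $V_\lambda$ consists of the vectors on which some representative $(H,\chi)$ acts by $\chi$.

If $\mu<\lambda$, then $\mu$ has strictly smaller rank.

**Lemma 6.3** (cf. [CKRW]). *Every representative $(H,\chi)$ of $\lambda$ has a subgroup $L$ of finite index such that $L$ is normal in $G_\lambda$ and $\chi|_L$ is $G_\lambda$-invariant.*

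*Proof.* Let $\{s_i\}$ be a finite symmetric generating set of $G_\lambda$. Choose $H_0$ of finite index in $H$ such that $s_iH_0s_i^{-1}\subset H$, and $\chi(s_ixs_i^{-1})=\chi(x)$ for $x\in H_0$. By (G3), some normal $G'$ of finite index has $L=G'\cap H\subset H_0$. Then $s_iLs_i^{-1}\subset G'\cap H=L$. □

**Theorem 6.4.** *Let $V$ be an irreducible complex representation of $G$. There is a unique $G$-orbit $\Omega(V)$ of weights such that*
$$V=\bigoplus_{\lambda\in\Omega(V)}V_\lambda,\qquad V_\mu=\bigoplus_{\lambda\in\Omega(V),\ \lambda\ge\mu}V_\lambda\quad\text{for every weight }\mu.$$
*For $\lambda\in\Omega(V)$, the $G_\lambda$-module $V_\lambda$ is irreducible, and $V=\mathrm{Ind}_{G_\lambda}^GV_\lambda$.*

*Proof.* By Theorem 6.1, $V=\bigoplus F_\alpha(V)$, and $G$ permutes the non-zero summands transitively. Each of them is irreducible over the stabilizer of $\alpha$. By Lemma 6.3, applied to a trivial character, this stabilizer has a normal subgroup $L\in\alpha$.

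By Clifford's theorem, $F_\alpha(V)$ is a sum of finite dimensional irreducible $L$-modules. By (G4) and Clifford's theorem again, each of these is diagonal on a subgroup of finite index. Thus $F_\alpha(V)$ is the direct sum of the $V_\lambda$ with $\lambda$ defined on the class $\alpha$. This gives the first formula, and irreducibility of $V$ gives transitivity and the last assertion.

Let $\mu$ be represented by $(H,\chi)$, and let $w\in V_\mu$. Then $w\in F_H(V)$, so the components of $w$ have weights defined on classes $\alpha\succeq H$. A subgroup of finite index in $H$ acts on each component by its weight, and on $w$ by $\chi$. So these weights are $\ge\mu$. The reverse inclusion is clear.

Finally, $\Omega(V)$ is unique, being the set of maximal elements among the weights with $V_\mu\ne0$. □

**Remark 6.5.** The proof shows that $F_H(V)$ is the sum of those $V_\lambda$, $\lambda\in\Omega(V)$, whose class is $\succeq H$. Also, by Lemma 6.3, some representative $(L,\chi)$ of $\lambda$, with $L$ normal in $G_\lambda$, acts by $\chi$ on all of $V_\lambda$. Indeed, one can choose $L$ so that its eigenspace is non-zero and $G_\lambda$-stable.

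## 7. Representations of finite weight.

**Theorem 7.1.** *Let $V$ be an irreducible complex representation of a virtually polycyclic group $G$. The following are equivalent:*

(i) *$V$ has finite weight;*

(ii) *$0<\dim\mathrm{Hom}_H(\sigma,V)<\infty$ for some finite dimensional representation $\sigma$ of some subgroup $H$;*

(iii) *$\dim V_\lambda<\infty$ for $\lambda\in\Omega(V)$;*

(iv) *$V$ is induced from a finite dimensional representation of a subgroup.*

*Proof.* Theorem 6.4 shows that (iii) implies (i) and (iv). Clearly (i) implies (ii). If $V=\mathrm{Ind}_H^G\sigma$, then $\mathrm{Hom}_H(\sigma,V)=\mathrm{End}_G(V)=\mathbb C$, by Schur's lemma in countable dimension. So (iv) implies (ii).

Assume (ii). The image of a non-zero map $\sigma\to V$ has non-zero projections to finitely many $V_\lambda$. Fix one of these weights. Then $H_1=H\cap G_\lambda$ has finite index in $H$, and $\mathrm{Ind}_{H_1}^HV_\lambda$ is a summand of $V|_H$. Hence $\mathrm{Hom}_{H_1}(\sigma,V_\lambda)$ is non-zero and finite dimensional.

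Take $(L,\chi)$ as in Remark 6.5; then $H_1\preceq L$. The space $V_\lambda$ is a simple module over the Noetherian ring
$$R=\mathbb CG_\lambda/(x-\chi(x)\mid x\in L).$$
The image of $\mathbb CH_1$ in $R$ is a twisted group algebra of the finite group $H_1/(H_1\cap L)$, so it is semisimple. Choose a simple quotient of $\sigma|_{H_1}$ occurring in $V_\lambda$, and let $e$ be its central idempotent in this algebra. Then $eV_\lambda$ is non-zero and finite dimensional.

The right ideal $ReR$ is finitely generated, say $ReR=\sum_{i=1}^mr_ieR$. Therefore
$$V_\lambda=ReR\cdot V_\lambda=\sum\nolimits_{i=1}^m r_i\,eV_\lambda$$
is finite dimensional. □

Call a weight *maximal* if it is maximal among all weights of $G$. Let $\mathbf M(G)$ be the set of pairs $(\lambda,\rho)$, where $\lambda$ is a maximal weight and $\rho$ is an isomorphism class of irreducible representations of $G_\lambda$ with $\rho_\lambda\ne0$.

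**Theorem 7.2.** *For $(\lambda,\rho)\in\mathbf M(G)$, the representation $\rho$ is finite dimensional, and some twist of it by a character has finite image. The assignment*
$$(\lambda,\rho)\longmapsto\mathrm{Ind}_{G_\lambda}^G\rho$$
*is a bijection between $\mathbf M(G)/G$ and the isomorphism classes of irreducible representations of $G$ of finite weight.*

*Proof.* Let $(\lambda,\rho)\in\mathbf M(G)$. Choose $(L,\chi)$ as in Lemma 6.3, so that $L$ acts on $\rho$ by $\chi$. If $x\in G_\lambda$ had infinite order modulo $L$, then $\chi$ would extend to $L\rtimes\langle x\rangle$, contrary to maximality. So $G_\lambda/L$ is finite, and $d=\dim\rho<\infty$.

The character group of $G_\lambda$ is the product of a torus and a finite group. Hence $\psi^{dm}=(\det\rho)^m$ for some character $\psi$ and some $m\ge1$. Then $\chi\psi^{-1}$ has finite order on $L$, and $\rho\otimes\psi^{-1}$ has finite image.

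Let $V$ be an irreducible quotient of the finitely generated module $\mathrm{Ind}_{G_\lambda}^G\rho$. Then $\rho$ embeds in $V_\lambda$. Since $\lambda$ is maximal, Theorem 6.4 gives $\lambda\in\Omega(V)$ and $V_\lambda=\rho$. It also shows that the quotient map is an isomorphism. Thus the induced representation is irreducible, has finite weight, and determines $(\lambda,\rho)$ up to conjugacy.

Conversely, let $V$ have finite weight and let $\lambda\in\Omega(V)$. It remains to show that $\lambda$ is maximal. Since $V_\lambda$ is finite dimensional, Remark 6.5 shows that $h(G_\lambda)$ equals the rank of $\lambda$.

Let $\mu\ge\lambda$ be represented by $(K,\psi)$. Choose a representative $(L,\psi|_L)$ of $\lambda$ with $L\subset K$ and with an eigenvector $0\ne w\in V_\lambda$. By (G3), some normal subgroup $G'$ of finite index has $G'\cap G_\lambda\subset L$. Then
$$\mathbb CG'\cdot w\ \cong\ \mathrm{Ind}_{G'\cap L}^{G'}\psi\ \twoheadrightarrow\ \mathrm{Ind}_{G'\cap K}^{G'}\psi .$$
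Since $V$ is semisimple over $G'$, the last module embeds in $V$. So $V_\mu\ne0$, and Theorem 6.4 forces $\mu=\lambda$. □

We can now answer the question of [NS1]. Say that $G$ has *Brown's property* if its irreducible representations of finite weight are exactly the monomial ones. Recall that a finite group is an *M-group* if all its irreducible representations are monomial.

**Corollary 7.3.** *Let $G$ be virtually polycyclic.*

(i) *Let $\lambda$ be the weight of $(H,\chi)$. Then $\mathrm{Ind}_H^G\chi$ is irreducible if and only if $\lambda$ is maximal and $\mathrm{Ind}_H^{G_\lambda}\chi$ is irreducible. If $\lambda$ is maximal, the latter representation is finite dimensional.*

(ii) *$G$ has Brown's property if and only if $\rho$ is monomial for every $(\lambda,\rho)\in\mathbf M(G)$.*

(iii) *All subgroups of $G$ have Brown's property if and only if every finite section of $G$ is an M-group.*

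*Proof.* Suppose $V=\mathrm{Ind}_H^G\chi$ is irreducible. It is $h(H)$-split, being induced from an $h(H)$-split module. So no weight of larger rank occurs in $V$, and $\lambda\in\Omega(V)$. It follows that $V_\lambda=\mathrm{Ind}_H^{G_\lambda}\chi$. Parts (i) and (ii) now follow from Theorems 7.1 and 7.2 and transitivity of induction.

If all finite sections are M-groups, each $\rho$ is a twist of an irreducible representation of such a group, hence is monomial. This applies to every subgroup of $G$. Conversely, a non-monomial irreducible representation of a finite quotient of $S\subset G$ has finite weight and remains non-monomial as a representation of $S$. □

**Remark.** Finite abelian-by-supersolvable groups are M-groups [I, Theorem 6.23]. So every abelian-by-supersolvable polycyclic group has Brown's property. This includes the groups of [BG] and [NS2], as well as all metabelian polycyclic groups. Condition (ii) concerns finite quotients of the stabilizers $G_\lambda$; we do not claim that it can be tested on finite quotients of $G$ alone.

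**Example.** Let $G=\mathbb Z^2\rtimes\langle g\rangle$ with $g$ hyperbolic. The maximal weights are those of rank $3$, and the weights of the characters $\chi$ of $\mathbb Z^2$ of infinite order. Thus the infinite dimensional irreducible representations of finite weight are the $\mathrm{Ind}_{\mathbb Z^2}^G\chi$ for such $\chi$. The representation $\mathrm{Ind}_{\langle g\rangle}^G1=\mathbb C[\mathbb Z^2]$ has only scalar endomorphisms, but it is reducible. Its weight is not maximal.

## Appendix: the lamplighter group.

We show that Theorem 7.1 fails for $G=A\rtimes\langle g\rangle$, where $A=\mathbb F_2[t^{\pm1}]$ and $g$ acts as $t$. The character group of $A$ is the full shift $\{\pm1\}^{\mathbb Z}$. Let $X$ be an infinite minimal subshift. Let $V$ be the space of locally constant functions on $X$, with $A$ acting by multiplication and $g$ by the shift.

**Proposition A.1.** *The representation $V$ is irreducible and has finite weight. It is not induced from a finite dimensional representation.*

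*Proof.* Subrepresentations are shift-invariant ideals of $V$, which correspond to closed invariant subsets of $X$. By minimality, $V$ is irreducible and its $g$-fixed vectors are the constants.

Suppose $V=\mathrm{Ind}_S^G\rho$ with $\dim\rho<\infty$. Since $g$ has a fixed vector, $S\not\subset A$. So $S\cap A$, and the kernel $A_0$ of its action on $\rho$, are $\mathbb F_2[t^{\pm n}]$-submodules for some $n\ge1$. The group $(S\cap A)/A_0$ is finite. The finitely generated module $A/A_0$ is residually finite. Hence some submodule $A_1$ of finite index in $A$ has $A_1\cap S=A_0$.

Extend a character $\chi$ of $S\cap A$ occurring in $\rho$ to a character $\chi'$ of $A/A_1$. Then $\chi'$ is a periodic point of the shift. The module $V|_A$ contains $\mathrm{Ind}_{S\cap A}^A\chi$, which maps onto $\chi'$. So $\chi'$ vanishes on the annihilator of $V$ in $\mathbb CA$, that is, $\chi'\in X$. But $X$ has no periodic points. □

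## References

[B] I. Beloshapka, *Irreducible representations of the group of unipotent matrices of order 4 over integers*, arXiv:1801.00312.

[BG] I. Beloshapka, S. Gorchinskiy, *Irreducible representations of finitely generated nilpotent groups*, Sb. Math. 207 (2016); arXiv:1508.06808.

[Be] G. Bergman, *The logarithmic limit-set of an algebraic variety*, Trans. Amer. Math. Soc. 157 (1971).

[BS] R. Bieri, R. Strebel, *Valuations and finitely presented metabelian groups*, Proc. London Math. Soc. 41 (1980).

[Br] C. J. B. Brookes, *Modules over polycyclic groups*, Proc. London Math. Soc. 57 (1988).

[BB] C. J. B. Brookes, K. A. Brown, *Injective modules, induction maps and endomorphism rings*, Proc. London Math. Soc. 67 (1993).

[BrG] C. J. B. Brookes, J. R. J. Groves, *Modules over crossed products of a division ring by an abelian group I*, J. Algebra 229 (2000).

[Bro] I. D. Brown, *Representation of finitely generated nilpotent groups*, Pacific J. Math. 45 (1973).

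[CKRW] P.-E. Caprace, P. Kropholler, C. Reid, P. Wesolek, *On the residual and profinite closures of commensurated subgroups*, Math. Proc. Cambridge Philos. Soc. 169 (2020).

[Da] E. C. Dade, *Group-graded rings and modules*, Math. Z. 174 (1980).

[I] I. M. Isaacs, *Character theory of finite groups*, Academic Press, 1976.

[NS1] E. K. Narayanan, P. Singla, *On monomial representations of finitely generated nilpotent groups*, arXiv:1608.01256.

[NS2] E. K. Narayanan, P. Singla, *On characterization of monomial representations of discrete supersolvable groups*, arXiv:1608.08152.

[P] A. N. Parshin, *Representations of higher adelic groups and arithmetic*, Proc. ICM 2010, vol. 1; arXiv:1012.0486.

[Pa] D. S. Passman, *Infinite crossed products*, Academic Press, 1989.

[R] J. E. Roseblade, *Prime ideals in group rings of polycyclic groups*, Proc. London Math. Soc. 36 (1978).

[S] D. Segal, *Polycyclic groups*, Cambridge University Press, 1983.
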